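\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\lift}{\mathrm{lift}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\sSet}{\mathbf{sSet}}

\title{Malcev operations and model structures\\ for effective Kan fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the two theorems of Van den Berg and Geerligs on effective Kan
fibrations. First, we show constructively that a map with a relative Malcev
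operation is a degenerate-preferring Kan fibration as soon as it has any
choice of horn fillers. Hence the effective Kan fibrations are the fibrations
of a constructive model structure on simplicial Malcev algebras. Secondly, we
show that on simplicial sets their factorisation system extends to a model
structure with cofibrant discrete objects if and only if excluded middle
holds. Fibrancy of the universe of effective Kan fibrations also implies
excluded middle. In addition, we show that neither the symmetric effective nor
the degenerate-preferring Kan fibrations are constructively closed under
pushforward, and that cubical algebras with connections are always Kan exactly
for the Malcev theories.
\end{abstract}

\section{Introduction}

This paper is about how much simplicial homotopy theory can be developed
constructively with effective Kan fibrations. The question comes from
Voevodsky's model of univalent type theory \cite{KL21}. That model needs Kan
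fibrations to be closed under pushforward, which has no constructive proof
\cite{BCP15,Par18}. Van den Berg and Faber \cite{BF22} responded by equipping
fibrations with horn fillers that are compatible with degeneracies. They proved
that these \emph{effective} Kan fibrations are closed under pushforward and
that universal ones exist. Their aim was a constructive model structure and a
constructive version of Voevodsky's model.

Van den Berg and Geerligs \cite{BG24} introduced two stronger notions, the
\emph{symmetric effective} and the \emph{degenerate-preferring} Kan fibrations,
and proved two theorems. A homomorphism of simplicial Malcev algebras is
degenerate-preferring if it has levelwise sections commuting with the
degeneracies. Moreover, each of the three notions is the right class of an
algebraic weak factorisation system (awfs), cofibrantly generated by a small
double category. The latter theorem has since been made constructive
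\cite{BBS25,Ber26}, as a step towards the model structure. Further examples
and structure can be found in \cite{Die23,Ye24}.

Our first result replaces the sufficient condition in the Malcev theorem by a
necessary and sufficient one, and does so for a larger class of maps
(Theorem~\ref{thm:malcev}). For these maps all the notions of fibration
coincide, and arbitrary levelwise sections are enough. It follows that on
simplicial Malcev algebras the effective Kan fibrations belong to a
constructive model structure. We also settle the question in
\cite[Section~5]{BG24} about cubical Malcev algebras. This is the content of
Section~\ref{sec:malcev}.

Our second result determines when the awfs on simplicial sets extends to a
model structure in which discrete simplicial sets are cofibrant: for each of
the three notions, this happens precisely when excluded middle holds
(Theorem~\ref{thm:lem}). The same construction shows that a fibrant universe
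implies excluded middle (Theorem~\ref{thm:universe}). So neither aim of
\cite{BF22} can be reached constructively in its intended form. We further show
that the use of double categories in \cite{BG24} is unavoidable, and we answer
the question about pushforwards in \cite[Section~5]{BG24} negatively for both
stronger notions. These results are proved in Section~\ref{sec:awfs}.

Our horn fillers are built with the algorithm of Moore \cite{Moo58}, in the form
given to it by Jibladze and Pirashvili \cite{JP02}. Countermodels made from
graphs go back to \cite{BCP15,Par18}, and Swan \cite{Swa18} derived
non-constructive principles from a related regularity condition on path types.

\section{Notions of Kan fibrations}

In this section we fix our conventions and recall the definitions from
\cite{BG24}. We then spell them out for complexes built from graphs.

\subsection{Mathematical background}

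We work in the constructive set theory CZF, except in the proof of
Theorem~\ref{thm:sympush}, where we build a countermodel. A \textbf{proposition}
is a subset of a singleton, and \textbf{excluded middle} says that
$P\vee\neg P$ for all propositions $P$. We write $d_i$ and $s_i$ for the face
and degeneracy maps in $\Delta$, and let them act on the right.

Let $\alpha:X\to Y$ be a map of simplicial sets. A \textbf{problem of shape
$(n,m)$} is a pair of maps $x:\Lambda^n_m\to X$ and $y:\Delta^n\to Y$ with
$\alpha x=y|_{\Lambda^n_m}$. Every $z\in X_n$ determines a problem
\[ \rho_m(z)=(z|_{\Lambda^n_m},\alpha z), \]
and $z$ is a \textbf{solution} of $p$ if $\rho_m(z)=p$. A problem has at most
one degenerate solution \cite[Appendix~C]{BF22}.

\begin{definition}\leavevmode
\begin{itemize}
\item A \textbf{functional} Kan fibration is a map with a function $\lift$
choosing a solution to each problem.
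\item An \textbf{effective} Kan fibration has a function $\lift_-$ solving the
problems with $m<n$ and a function $\lift_+$ solving those with $m>0$. Whenever
$z=\lift_\pm(p)$ for some $p$ of shape $(n,m)$, and $s_j(m^*)=m$, we require
\begin{equation}\label{eq:eff}
\lift_\pm(\rho_{m^*}(zs_j))=zs_j .
\end{equation}
\item It is \textbf{symmetric effective} if $\lift_-=\lift_+$ where both are
defined.
\item A \textbf{degenerate-preferring} Kan fibration is a functional one with
$\lift(\rho_m(z))=z$ for all degenerate $z$ and all $m$.
\end{itemize}
\end{definition}

We say that a map \emph{is} a fibration of a given kind if it admits such a
structure, and we speak of \textbf{complexes} when $Y=\Delta^0$. All four
notions are stable under pullback, and directly from the definitions we have
\[ \text{degenerate-preferring}\Rightarrow\text{symmetric effective}
\Rightarrow\text{effective}\Rightarrow\text{functional}. \]

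\begin{remark}
Let $e_\pm$ be an edge chosen by $\lift_\pm$. Sections~\ref{sec:model} and
\ref{sec:retracts} draw on only three instances of \eqref{eq:eff}:
\begin{equation}\label{eq:three}
\lift_-\rho_0(e_-s_1)=e_-s_1,\qquad
\lift_-\rho_1(e_-s_0)=e_-s_0,\qquad
\lift_+\rho_1(e_+s_1)=e_+s_1 .
\end{equation}
In the original language of \cite{BF22}, they arise by pulling back the horn
squares over $\Delta^0$ along $\Delta^1\to\Delta^0$. Those sections therefore
apply equally to that formulation.
\end{remark}

We shall use two results from the literature, both proved constructively.

\begin{theorem}[\cite{Hen25,GSS22}]\label{thm:henry}
There is a cartesian model structure on $\sSet$ whose fibrations are the
functional Kan fibrations, and whose trivial fibrations are the maps with chosen
lifts against the boundary inclusions. Its cofibrant objects are those in which
being degenerate is decidable.
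\end{theorem}

\begin{theorem}[{\cite{BBS25}; see also \cite[Theorem~6.2]{Ber26}}]\label{thm:soa}
Let $\mathbb J$ be a small double category over a locally small, cocomplete
category. If $\mathrm{Hom}(A,-)$ preserves colimits of $\omega$-chains for every
object $A$ of $\mathbb J$, then the awfs cofibrantly generated by $\mathbb J$
exists. In particular, this applies to a set of maps between such objects.
\end{theorem}

\subsection{Kan complexes built from graphs}\label{sec:graphs}

Graphs will be directed and reflexive, with an identity edge $1_v$ at each
vertex. A structure of symmetric effective Kan complex gives the following
operations on vertices and edges. The horns of dimension $1$ give edges
$e_-v:v\to t_-v$ and $e_+v:t_+v\to v$. The horns of dimension $2$ give
operations producing the missing edge of a triangle $z$:
\[ c_0(z_{01},z_{02})=z_{12},\qquad c_1(z_{01},z_{12})=z_{02},\qquad
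c_2(z_{02},z_{12})=z_{01}. \]
For $n=1$, and writing $e_\pm$ for $e_\pm v$, Equation~\eqref{eq:eff} yields
\begin{equation}\label{eq:six}
\begin{aligned}
c_0(1,e_-)&=e_-,&\quad c_1(1,e_-)&=e_-,&\quad c_0(e_-,e_-)&=1,\\
c_2(e_+,1)&=e_+,& c_1(e_+,1)&=e_+,& c_2(e_+,e_+)&=1.
\end{aligned}
\end{equation}
We call a graph with such operations a \textbf{horn algebra}. An effective Kan
complex has two operations $c_1^\pm$, and satisfies the first row with $c_1^-$
and the second with $c_1^+$.

For a graph $G$, let $KG$ be its coskeleton. An $n$-simplex of $KG$ consists of
vertices $v_0,\dots,v_n$ and edges $z_{ij}:v_i\to v_j$ for $i\le j$, with
$z_{ii}=1$. A map $L\to KG$ is a map to $G$ from the graph of vertices and edges
of $L$, which we also denote by $L$. A horn of dimension at least $3$ contains
every edge of its simplex, so such horns have unique fillers in $KG$. Hence $KG$
is symmetric effective if $G$ is a horn algebra. It is degenerate-preferring if
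moreover $e_\pm v=1_v$ and \eqref{eq:six} holds with arbitrary edges in place of
$e_\pm$.

\begin{example}\label{ex:W}
Let $W$ have three vertices and exactly one edge for each ordered pair of them.
Then $KW$ is degenerate-preferring, as is $K$ of any other graph with exactly one
edge for each ordered pair of vertices.
\end{example}

\section{Simplicial Malcev algebras}\label{sec:malcev}

The algebraic theories all of whose simplicial algebras are Kan are the Malcev
theories \cite{CKP93,JP02}. In \cite[Theorem~3.5]{BG24} it is shown that a
homomorphism $\alpha$ of simplicial Malcev algebras is degenerate-preferring if
the maps $\alpha_n$ have sections that commute with all degeneracies. In this
section we remove that hypothesis and draw some consequences.

\subsection{Malcev operations}

A finitary algebraic theory is \textbf{Malcev} if it has a term $\mu$ with
$\mu(a,a,c)=c$ and $\mu(a,b,b)=a$. We will only need $\mu$ on certain triples.

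\begin{definition}
A \textbf{Malcev operation over} $\alpha:X\to Y$ is a simplicial map
$\mu:X\times(X\times_YX)\to X$ such that, whenever the left-hand sides are
defined,
\[ \alpha\mu(a,b,c)=\alpha a,\qquad \mu(a,a,c)=c,\qquad \mu(a,b,b)=a. \]
\end{definition}

\begin{example}
Every homomorphism of simplicial Malcev algebras has a Malcev operation over it.
So does every principal bundle, with an arbitrary base. Indeed, if a simplicial
group $G$ acts on $X$ over $Y$ and $X\times G\to X\times_YX$ is invertible, we
put $\mu(a,b,bg)=ag$.
\end{example}

\subsection{A degenerate-preferring structure}

\begin{theorem}\label{thm:malcev}
If there is a Malcev operation over $\alpha:X\to Y$, then the following are
equivalent:
\begin{enumerate}[(i)]
\item There is a function which, given $y\in Y_n$ and a vertex of $X$ over one of
the vertices of $y$ (together with its position), returns a simplex of $X$ over
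$y$.
\item $\alpha$ is a functional Kan fibration.
\item $\alpha$ is an effective Kan fibration.
\item $\alpha$ is a symmetric effective Kan fibration.
\item $\alpha$ is a degenerate-preferring Kan fibration.
\end{enumerate}
In particular, all of these hold if we are given a section of each function
$\alpha_n$.
\end{theorem}

The proof makes two passes over the faces of the horn. The first is Moore's
algorithm, which corrects a simplex until it solves the problem. The second runs
in the opposite order, and corrects the function $\lift$ itself until it prefers
degenerate solutions.

Fix a shape $(n,m)$ and write $\rho=\rho_m$. For $k\ne m$, let $k^+$ be the
neighbour of $k$ in the direction of $m$. Let $\eps_k:[n]\to[n]$ send $k$ to
$k^+$ and fix everything else, so that $\eps_k=d_ks_{\min(k,k^+)}$. Every pair of
consecutive elements of $[n]$ has the form $\{k,k^+\}$. Therefore $z\in X_n$ is
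degenerate iff $z\eps_k=z$ for some $k\neq m$. As $\eps_k$ factors through $d_k$,
the simplex $x\eps_k$ is defined for every $x:\Lambda^n_m\to X$. We order the
indices by
\[ 0\prec\dots\prec m-1\prec n\prec\dots\prec m+1. \]
The following identities also underlie the arguments in \cite{JP02,BG24}.

\begin{lemma}\label{lem:eps}
Let $k\prec l$. Then $\eps_ld_k$ factors through $d_k$. Moreover, if $z\eps_l=z$,
then $(z\eps_k)\eps_l=z\eps_k$.
\end{lemma}
\begin{proof}
We have $k\notin\{l,l^+\}$. Since $l^+\ne k$, the image of $\eps_ld_k$ misses $k$.
Since $\eps_k$ fixes $l$ and $l^+$, the map $\eps_l\eps_k$ takes the same value
on them, so $\eps_l\eps_k\eps_l=\eps_l\eps_k$. Thus
$z\eps_k\eps_l=z\eps_l\eps_k\eps_l=z\eps_l\eps_k=z\eps_k$.
\end{proof}

\begin{lemma}[cf.\ \cite{JP02}]\label{lem:moore}
From a problem $(x,y)$ and any $w\in X_n$ over $y$, we can construct a solution.
\end{lemma}
\begin{proof}
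For each $l\ne m$, in increasing order, replace $w$ by
$w'=\mu(w,w\eps_l,x\eps_l)$. This is defined because the last two arguments lie
over $y\eps_l$, and it again lies over $y$. Suppose that $wd_k=xd_k$ for all
$k\prec l$. On such a face $d_k$ the last two arguments agree by
Lemma~\ref{lem:eps}, so $w'd_k=wd_k=xd_k$. On the face $d_l$ the first two agree,
because $\eps_ld_l=d_l$, so $w'd_l=xd_l$. At the end all faces of the horn are
correct.
\end{proof}

\begin{construction}\label{con:rectify}
Let $L$ be a function choosing a solution to each problem of shape $(n,m)$. For
$k\neq m$ and $p=(x,y)$ we define
\[ (R_kL)(p)=\mu\big(L(p),\;L(\rho(x\eps_k)),\;x\eps_k\big). \]
The last two arguments solve the same problem, so they agree on the horn and lie
over the same simplex of $Y$. Hence $(R_kL)(p)$ is defined and solves $p$.
\end{construction}

Say that $L$ \textbf{prefers} $k$ if $L(\rho z)=z$ whenever $z\eps_k=z$.

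\begin{lemma}\label{lem:rectify}
The function $R_kL$ prefers $k$. If $k\prec l$ and $L$ prefers $l$, then so does
$R_kL$.
\end{lemma}
\begin{proof}
For every $z\in X_n$ we have
\[ (R_kL)(\rho z)=\mu\big(L(\rho z),\,L(\rho(z\eps_k)),\,z\eps_k\big). \]
If $z\eps_k=z$, the first two arguments are equal and the value is $z$. If
$z\eps_l=z$, then $z\eps_k$ is also fixed by $\eps_l$, by Lemma~\ref{lem:eps}. As
$L$ prefers $l$, the value is $\mu(z,z\eps_k,z\eps_k)=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:malcev}]
A horn $\Lambda^n_m$ contains the vertex $m$, so (i) implies (ii) by
Lemma~\ref{lem:moore}. Conversely, $\Delta^n$ is obtained from its vertex $m$ by
filling, in order of dimension, the horn at $m$ of each face of positive
dimension containing $m$. So (ii) implies (i).

Given (ii), we apply the operators $R_k$ to $\lift$ in decreasing order for
$\prec$. By Lemma~\ref{lem:rectify} the result prefers every $k\ne m$, which is
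(v). The implications (v)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(ii)
hold for all maps.
\end{proof}

\subsection{Some consequences}

Theorem~\ref{thm:malcev} covers all principal bundles with levelwise sections.
It also covers homomorphisms that need not be surjective, such as
$X^{\Delta^1}\to X\times X$. This allows us to identify the fibrations in a
constructive version of Quillen's model structure on simplicial algebras.

\begin{corollary}\label{cor:model}
The category of simplicial algebras of a Malcev theory has a model structure in
which the weak equivalences are those of Theorem~\ref{thm:henry} and the
fibrations are exactly the effective Kan fibrations. These are also exactly the
symmetric effective and the degenerate-preferring ones. Every object is fibrant.
\end{corollary}
\begin{proof}
We follow Quillen's path object argument \cite[II.4]{Qui67}. Colimits of
$\omega$-chains of simplicial algebras are computed in $\sSet$. So
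Theorem~\ref{thm:soa} applies to the free homomorphisms on the horn inclusions,
and to those on the boundary inclusions. We obtain two weak factorisation
systems, whose right classes are the homomorphisms that are fibrations,
respectively trivial fibrations, in Theorem~\ref{thm:henry}. By
Theorem~\ref{thm:malcev} the fibrations are as claimed. Every $X\to\Delta^0$ is a
fibration, since constant simplices witness condition (i).

Let $i:A\to B$ have the left lifting property against fibrations. As $A$ is
fibrant, there is an $r$ with $ri=1$. As $B$ is fibrant,
$B^{\Delta^1}\to B\times B$ is a fibration whose two components are weak
equivalences. Lifting $i$ against it gives a homotopy from $ir$ to $1$, so $ir$
is a weak equivalence. Hence so is its retract $i$.

Conversely, let $f$ be both a cofibration and a weak equivalence. Factor it as
such a map $i$ followed by a fibration. By 2-out-of-3 that fibration is trivial,
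so $f$ is a retract of $i$. The remaining axioms are inherited from $\sSet$.
\end{proof}

\subsection{Cubical Malcev algebras}

Consider the category of cubes $\{0,1\}^n$ generated by the faces, the
degeneracies and the connections $(t_j,t_{j+1})\mapsto t_j\wedge t_{j+1}$. The
connections for $\vee$ may be included as well. We write $F_{j,e}$ for the face
$t_j=e$. An \textbf{open box} is the union of all faces but one, and a cubical
set is \textbf{Kan} if every map from an open box extends to the cube. Tonks
\cite{Ton92} proved that cubical groups with connections are Kan. The following
theorem answers both cubical questions of \cite[Section~5]{BG24}.

\begin{theorem}\label{thm:cubical}
An algebraic theory is Malcev iff all its cubical algebras with connections are
Kan.
\end{theorem}
\begin{proof}
Let $x$ be an open box in a cubical Malcev algebra. Suppose that a cube $w$
agrees with $x$ on a set $\mathcal F$ of faces, and let $F$ be a further face of
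the box. Let $r$ be a retraction of the cube onto $F$ that maps each member of
$\mathcal F$ into a member of $\mathcal F$. As in Lemma~\ref{lem:moore},
$\mu(w,wr,xr)$ agrees with $x$ on $\mathcal F\cup\{F\}$. We call this
\emph{correcting} $F$.

Assume first that the missing face is $F_{i,1}$. Start with the constant cube on
a vertex of $x$, and correct $F_{1,0},\dots,F_{n,0}$ using the retractions
$t_j:=0$. Then correct $F_{j,1}$ for $j=1,\dots,i-1,n,\dots,i+1$, in that order,
using
\[ (t_j,t_{j^+}):=(1,\;t_j\wedge t_{j^+}), \]
where $j^+$ is the neighbour of $j$ in the direction of $i$. This retraction maps
$F_{j,0}$ and $F_{j^+,0}$ into $F_{j^+,0}$, and preserves $F_{k,e}$ for
$k\ne j,j^+$. The face $F_{j^+,1}$ is not yet in $\mathcal F$. So each step is
allowed, and we obtain a filler.

Now assume that the missing face is $F_{i,0}$. Let $T$ be the union of the faces
$F_{j,e}$ with $j\ne i$, and let $\pi_e$ be the retraction $t_i:=e$. The maps
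$\mu(x\pi_0,x,x\pi_1)$ on $T$ and $x\pi_1$ on $F_{i,0}$ are compatible, and form a
box missing $F_{i,1}$. Let $u$ fill it. On $T$ we have
$u\pi_1=\mu(x\pi_0,x\pi_1,x\pi_1)=x\pi_0$. So $x$ on $T$ and $u\pi_1$ on $F_{i,0}$
form another box missing $F_{i,1}$. Its filler agrees with $x$ on $T$, and it
remains to correct $F_{i,1}$ using $\pi_1$.

For the converse we use the standard reflexive relation argument. Let $D$ be the
free algebra on $a,b$, and let $R\subseteq D^2$ be the subalgebra generated by
$(a,a)$, $(a,b)$ and $(b,b)$. It contains the diagonal. The functions
$f:\{0,1\}^n\to D$ with $(f(s),f(t))\in R$ for all $s\le t$ form a cubical algebra
with connections. Label the vertex $(0,1)$ of the square by $b$ and the other
three by $a$. This defines a box missing the edge $(0,1)\to(1,1)$, and a filler
shows that $(b,a)\in R$. So some term $\mu$ satisfies $\mu(a,a,b)=b$ and
$\mu(a,b,b)=a$.
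\end{proof}

\section{Algebraic weak factorisation systems}\label{sec:awfs}

We now return to the awfs of \cite[Section~4]{BG24} on all of $\sSet$. We first
show that the analogue of Corollary~\ref{cor:model} is equivalent to excluded
middle. After that we consider retracts and pushforwards.

\subsection{Model structures and universes}\label{sec:model}

Let $\K$ be any one of the three notions: effective, symmetric effective or
degenerate-preferring. The right class of the weak factorisation system
underlying its awfs consists of the retracts of $\K$-fibrations.

\begin{theorem}\label{thm:lem}
The following are equivalent:
\begin{enumerate}[(i)]
\item Excluded middle.
\item Every functional Kan fibration is a $\K$-fibration.
\item There is a model structure on $\sSet$ in which the fibrations are the
retracts of $\K$-fibrations and all discrete simplicial sets are cofibrant.
\end{enumerate}
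\end{theorem}

The cofibrancy condition holds for the cofibrations of \cite{BF22}, which are the
levelwise decidable monomorphisms, and for those of Theorem~\ref{thm:henry}. Some
such condition is needed to rule out the model structure in which every map is a
weak equivalence.

To prove the theorem, we construct from a proposition $P$ a simplicial set $Y$
that has to be weakly contractible. We then give a $\K$-fibration over $Y$, any
section of which decides $P$.

\begin{construction}\label{con:Y}
We define ordered simplicial complexes $T\subseteq S$ and a vertex $c$ of $S$.
\begin{itemize}
\item \emph{First case}: $\K$ is effective or symmetric effective. Then $S$ is
the union of triangles $(a,b_n,b_{n+1})$ for $n\in\mathbb N$. We let $T$ be the
chain of edges $b_n\to b_{n+1}$, and $c=a$.
\item \emph{Second case}: $\K$ is degenerate-preferring. Then $S$ is the union of
triangles $(a_n,b_n,b_{n+1})$, with the $a_n$ distinct. We let $T$ be the zigzag
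of edges $a_n\to b_n$ and $a_n\to b_{n+1}$, and $c=b_0$.
\end{itemize}
Let $q:S\to\Delta^1$ send the $a$'s to $0$ and the $b$'s to $1$. We identify two
simplices of $S$ if they are equal, or if $P$ holds and they have the same image
under $q$. Let $C$ be the quotient, and let $Y\subseteq C$ be the image of $T$.
\end{construction}

A map $S\to X$ factors through $C$ iff, under the assumption $P$, there is an edge
$e$ of $X$ such that each of the listed triangles is sent to $es_1$.

\begin{lemma}\label{lem:left}
The maps $Y\to C$ and $c:\Delta^0\to C$ have the left lifting property against
all $\K$-fibrations.
\end{lemma}
\begin{proof}
For each map we define a lift on $S$, and then assume $P$ to check that it
factors through $C$. Note that under $P$, the given map on $C$ sends all the
triangles to one simplex of the form $ys_1$.

\emph{First case, $Y\to C$.} We are given lifts of the edges $b_n\to b_{n+1}$. Use
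$\lift_+$ to lift $a\to b_0$ to an edge $e$ with the given target. Then fill the
triangles one after another, applying $\lift_+$ to horns $\Lambda^2_1$. Under $P$
the given edges are degenerate. By induction and \eqref{eq:three}, each problem
is then $\rho_1(es_1)$ and each filler is $es_1$.

\emph{First case, $c$.} Use $\lift_-$ to lift every edge $a\to b_n$ from the given
vertex, and fill the resulting horns $\Lambda^2_0$. Under $P$ all these edges are
the same chosen lift $e$, and all fillers are $es_1$ by \eqref{eq:three}.

\emph{Second case, $Y\to C$.} Fill the horns $\Lambda^2_0$ of which $T$ is made.
Under $P$ the given edges all equal one edge $e$, so the degenerate solution
$es_1$ is chosen each time.

\emph{Second case, $c$.} Lift the edges $b_n\to b_{n+1}$ one after another,
starting at the given vertex. Then lift each $a_n\to b_n$ from its target, and
fill the horns $\Lambda^2_1$. Under $P$ the edges lifted first are degenerate. The
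edges lifted next are therefore all equal to one edge $e$, and all fillers are
$es_1$.
\end{proof}

\begin{construction}\label{con:M}
Give $a_n$ and $b_n$ height $h=n$. For a vertex $v$ of $T$, call $k\in\mathbb N$
\textbf{admissible} at $[v]\in Y_0$ if $h(v)\le k$ or $P$ holds. This does not
depend on the representative $v$. An $n$-simplex of $M$ is an $n$-simplex $y$ of
$Y$ together with a tuple $(k_0,\dots,k_n)$, where $k_i$ is admissible at the
$i$-th vertex of $y$. We have a projection $M\to Y$, and $M$ has the vertex
$([b_0],0)$.
\end{construction}

\begin{lemma}\label{lem:M}
The map $M\to Y$ is a $\K$-fibration. If $M_0\to Y_0$ has a section, then
$P\vee\neg P$.
\end{lemma}
\begin{proof}
A horn of dimension at least $2$ contains all vertices, so those problems have
unique solutions. The endpoints of an edge of $T$ differ in height by at most
$1$. So we can lift an edge from either end by labelling the other end with
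$k+1$, where $k$ is the given label. This is a symmetric effective structure,
because \eqref{eq:eff} only constrains lifts of dimension at least $2$.

In the second case, an edge of $Y$ is degenerate iff its image in $\Delta^1$ is,
which is decidable. We may therefore lift degenerate edges to degenerate edges
instead, and this structure is degenerate-preferring.

Suppose a section labels $[b_n]$ by $k_n$, and put $N=k_0+1$. If $k_N=k_0$, then
$h(b_N)>k_N$, so admissibility gives $P$. If $k_N\neq k_0$, then $\neg P$, since
$P$ implies $[b_N]=[b_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lem}]
Given (i), we change any choice of lifts so that it returns the unique degenerate
solution if there is one. This proves (ii). Given (ii), the model structure of
Theorem~\ref{thm:henry} is as in (iii): its fibrations are closed under retracts,
and a simplex of a discrete simplicial set is degenerate iff its dimension is
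positive.

Assume (iii), and let $P$ be a proposition. Lifting properties pass to retracts,
so both maps in Lemma~\ref{lem:left} are trivial cofibrations. By 2-out-of-3, the
maps $C\to\Delta^0$, $Y\to\Delta^0$ and $[b_0]:\Delta^0\to Y$ are weak
equivalences. Factor the last of these as a trivial cofibration $\Delta^0\to E$
followed by a fibration $E\to Y$. This fibration is trivial, so the map to $Y$
from the discrete simplicial set $Y_0$ lifts to $E$. Lifting $\Delta^0\to E$
against $M\to Y$, at the vertex $([b_0],0)$, gives a map $E\to M$ over $Y$. The
composite $Y_0\to E\to M$ is a section on vertices, and Lemma~\ref{lem:M} gives
$P\vee\neg P$.
\end{proof}

The obstruction for universes involves neither a model structure nor univalence.

\begin{theorem}\label{thm:universe}
Suppose that $M\to Y$ is a pullback of a $\K$-fibration $\tilde U\to U$ such that
$U$ is a $\K$-complex. Then $P\vee\neg P$.
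\end{theorem}
\begin{proof}
By Lemma~\ref{lem:left}, the classifying map $Y\to U$ extends to a map
$g:C\to U$. There is a vertex of $\tilde U$ over $g[b_0]$, and hence one over
$g[c]$: either $c=b_0$, or we lift the edge $a\to b_0$. By Lemma~\ref{lem:left}
again, $g$ lifts to $\tilde U$. Restricting to $Y$ gives a section of $M\to Y$,
and Lemma~\ref{lem:M} applies.
\end{proof}

The fibres of $M_n\to Y_n$ are subsets of $\mathbb N^{n+1}$ defined from $P$. So
the base of a universal effective Kan fibration, for a universe of sets containing
$\mathbb N$, can only be an effective Kan complex if excluded middle holds for the
propositions in that universe.

\subsection{Retracts}\label{sec:retracts}

Van den Berg and Faber suspected that closure under retracts cannot be proved for
effective Kan fibrations (see the introduction of the arXiv version of
\cite{BF22}). This is indeed so.

\begin{proposition}\label{prop:retract}
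If every retract of a symmetric effective Kan complex is an effective Kan complex,
then excluded middle holds.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the quotient of the graph $0\to1\to2$ in which, if $P$ holds, all
vertices are identified and all edges are identified. If $\Gamma$ has an edge
$[k]\to[l]$ with $l\notin\{k,k+1\}$, then $P$ holds. Form $G$ by adding to
$\Gamma$ a new edge $*_{vw}$ for every ordered pair of vertices. It is decidable
whether an edge of $G$ lies in $\Gamma$.

Form $G'$ by adding to $G$ a vertex $\infty$, and exactly one edge for each
ordered pair of vertices involving $\infty$. Let $e_-v$ be the edge $v\to\infty$
and $e_+v$ the edge $\infty\to v$. When $c_i$ has to produce an edge $v\to w$, let
it return the only possible one if $\infty\in\{v,w\}$, and $*_{vw}$ otherwise.
Each equation in \eqref{eq:six} concerns an edge with endpoint $\infty$, so $G'$
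is a horn algebra. It retracts onto $G$: send $\infty$ to $[0]$, send $1_\infty$
to $1_{[0]}$, and send the other new edges to edges of the form $*_{vw}$. Thus
$KG$ is a retract of $KG'$.

Suppose that $KG$ is effective, and consider its edge $e=e_-[0]$. If $e$ lies in
$\Gamma$, put $r=c_1^-([01],[12]):[0]\to[2]$. Under $P$ we have
$r=c_1^-(1,e)=e$. Otherwise $e=*_{[0][k]}$ for some $k$. We then pick
$l\in\{0,1,2\}\setminus\{k,k+1\}$ and put $r=c_0(e,*_{[0][l]}):[k]\to[l]$. Under
$P$ we have $r=c_0(e,e)=1$. In both cases $r$ lies in $\Gamma$ iff $P$ holds, so
$P$ is decidable.
\end{proof}

The maps admitting compatible lifts against a small \emph{category} of arrows are
closed under retracts. So, constructively, the double categories that generate the
effective and the symmetric effective Kan fibrations in \cite{BG24} cannot be
replaced by categories.

\subsection{Pushforwards}

The pushforward of $A\times B\to A$ along $A\to\Delta^0$ is $B^A\to\Delta^0$, so it
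suffices to find counterexamples among exponentials. We will use the graph $W$ of
Example~\ref{ex:W}, with vertices $0,1,2$. An edge $\eta$ of $(KG)^{KW}$ is a graph
map $\Delta^1\times W\to G$. It consists of its two endpoints and the
\textbf{components} $\eta_{ab}$, which are its values on the edges
$(0,a)\to(1,b)$.

\begin{theorem}\label{thm:degpush}
If degenerate-preferring Kan fibrations are closed under pushforward along
degenerate-preferring Kan fibrations, then $(P\to Q)\vee(Q\to P)$ holds for all
propositions $P$ and $Q$.
\end{theorem}
\begin{proof}
Let $V$ be the quotient of $\{u,v,w\}$ in which $u=v$ iff $P$, $v=w$ iff $Q$, and
$u=w$ iff $P\wedge Q$. Let $G$ have one vertex and the edges $\{1\}\sqcup V$.
Being the identity edge is decidable, so we can define
\[ c_0(g,h)=\begin{cases}h&g=1\\1&g\ne1\end{cases}\qquad
c_1(g,h)=\begin{cases}h&g=1\\g&g\ne1\end{cases}\qquad
c_2(g,h)=\begin{cases}g&h=1\\1&h\ne1.\end{cases} \]
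By Section~\ref{sec:graphs}, $KG$ is degenerate-preferring. Suppose that
$(KG)^{KW}$ is as well.

Let $\xi:W\to G$ send the edge $0\to1$ to $v$ and all other edges to $1$. For
$g\in V$, let $\hat g:\xi\to\xi$ be the edge of $(KG)^{KW}$ with $\hat g_{01}=g$
and all other components $1$. Then $\hat v=1_\xi$. Put
$r=c_1(\hat u,\hat w)_{01}$, where $c_1$ now refers to $(KG)^{KW}$. If $P$ holds,
then $\hat u=1_\xi$ and so $r=w$. If $Q$ holds, then $\hat w=1_\xi$ and so $r=u$.

Now $r$ is one of $1,u,v,w$. If $r=1$, then $\neg P$. If $r=u$ or $r=v$, then $P$
implies $u=w$ or $v=w$, and hence $Q$. If $r=w$, then $Q$ implies $u=w$, and hence
$P$.
\end{proof}

The principle in Theorem~\ref{thm:degpush} fails in the Kripke model with a root
and two incomparable successors, so it has no constructive proof. For the
symmetric notion we give a countermodel directly.

\begin{theorem}\label{thm:sympush}
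There is a presheaf topos containing a degenerate-preferring Kan complex $A$ and a
symmetric effective Kan complex $B$ such that $B^A$ is not a symmetric effective
Kan complex. Hence closure of the symmetric effective Kan fibrations under
pushforward has no constructive proof.
\end{theorem}

From here on we reason classically about the model. We begin by describing the free
horn algebra $F\Gamma$ on a graph $\Gamma$. Its vertices are the words
$t_\pm\cdots t_\pm x$, possibly without any $t$, where $x$ is a vertex of $\Gamma$
called the \textbf{root}. Its edges are generated inductively and are of three
kinds:
\begin{itemize}
\item the \textbf{generators}, which are the non-identity edges of $\Gamma$;
\item the \textbf{basic} edges $1_v$, $e_-v$ and $e_+v$;
\item the \textbf{compound} edges \textbf{of type $i$}, which are the formal
expressions $c_i(g,h)$ where $g,h$ form a horn and the expression is not a
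left-hand side in \eqref{eq:six}.
\end{itemize}
On the excluded pairs, $c_i$ is defined by \eqref{eq:six}. No pair is given two
values, so this is a horn algebra, and it is free by structural recursion.

\begin{lemma}\label{lem:free}
Let $\phi$ be a homomorphism between free horn algebras, and let $k$ be a compound
edge of type $i$ in its domain.
\begin{enumerate}[(a)]
\item The edge $\phi k$ is basic, or compound of type $i$. If $\phi k=1_v$, then
either $i=0$ and $v$ begins with $t_-$, or $i=2$ and $v$ begins with $t_+$.
\item If a generator $g$ occurs in $k$ and $\phi g$ is not basic, then $\phi k$ is
compound and has $\phi g$ as a proper subexpression.
\item The roots of the endpoints of any edge are joined by a zigzag of generators
occurring in that edge. In particular, they coincide for a basic edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is read off from the right-hand sides in \eqref{eq:six}. Part (b) follows
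by induction on $k$, because all arguments on the left-hand sides are basic. Part
(c) follows by induction on the edge, because horns are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sympush}]
Let $\mathcal A$ be a small category equivalent to that of the countable horn
algebras. Consider the topos of functors $\mathcal A^\to\times[1]\to\mathbf{Set}$.
A stage is a pair $(\pi,r)$, with $\pi:G_0\to G_1$ a homomorphism and
$r\in\{0,1\}$. We define
\[ B(\pi,r)=KG_r,\qquad A(\pi,0)=KW,\qquad A(\pi,1)=\Delta^0. \]
The structures from Section~\ref{sec:graphs} are natural in the stage. So $A$ is
degenerate-preferring and $B$ is symmetric effective in the topos.

Put $X=B^A$. As $A$ does not depend on $\pi$, the Yoneda lemma gives
$X(\pi,1)=KG_1$. It also shows that a map $L\to X(\pi,0)$ is a pair of graph maps
$f_0:L\times W\to G_0$ and $f_1:L\to G_1$ with $\pi f_0=f_1\circ\mathrm{pr}$. For
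finite $L$ this is the same as a morphism $\pi_L\to\pi$, where
\[ \pi_L=F(\mathrm{pr}):F(L\times W)\to FL. \]
The identity of $\pi_L$ thus gives a \emph{generic} map $L\to X(\pi_L,0)$. The
transition map from stage $(\pi,0)$ to $(\pi,1)$ sends $(f_0,f_1)$ to $f_1$.

Suppose that $X$ has a symmetric effective structure in the topos. There is an
initial stage, given by the empty algebra. So we obtain operations $E_\pm$ and
$C_i$ on all $X(\pi,r)$, which satisfy \eqref{eq:six} and are natural in the stage.
On $X(\pi,1)=KG_1$ they depend only on $G_1$, by naturality along
$\pi\to1_{G_1}$.

\emph{The operations on $KG$.} Let $x$ be the generating vertex of $F\Delta^0$, and
let $g,h$ be the generators of $F\Lambda^2_1$. By Lemma~\ref{lem:free}(c), both
occur in $k=C_1(g,h)$, which is therefore compound. The homomorphism with
$g\mapsto1_x$ and $h\mapsto E_-x$ sends $k$ to $C_1(1,E_-x)=E_-x$. No edge is a
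proper subexpression of itself, so $E_-x$ is basic by Lemma~\ref{lem:free}(b). Its
source is $x$, so it is $1_x$ or $e_-x$. The same argument with $g\mapsto E_+x$ and
$h\mapsto1_x$ shows that $E_+x$ is $1_x$ or $e_+x$. Thus
\begin{equation}\label{eq:ends}
E_-x\text{ ends at }x\text{ or }t_-x,\qquad E_+x\text{ starts at }x\text{ or }t_+x.
\end{equation}

\emph{Choosing a component.} Let $\xi$ be the generic vertex of
$X(\pi_{\Delta^0},0)$. The edge $(E_-\xi)_{ab}$ of $FW$ starts at $a$, and ends at a
vertex that depends only on $b$. So its endpoints have the same root for at most
three of the nine pairs $(a,b)$. Likewise, $(E_+\xi)_{ab}$ ends at $b$ and starts
at a vertex that depends only on $a$. We can therefore fix a pair $(a,b)$ for which
neither $(E_-\xi)_{ab}$ nor $(E_+\xi)_{ab}$ is basic.

\emph{Comparing types.} Apply $C_i$ to the generic horn
$\Lambda^2_i\to X(\pi_{\Lambda^2_i},0)$, and let $k_i$ be the $(a,b)$-component of
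the result. It is an edge $(u,a)\to(v,b)$ of $F(\Lambda^2_i\times W)$, where $u<v$
are the vertices of $\Lambda^2_i$ other than $i$. These are distinct and not joined
by an edge of the horn. So $k_i$ is compound, say of type $\tau_i$. By naturality,
for any horn $(\eta,\eta')$ in $X(\pi_{\Delta^0},0)$, the edge $C_i(\eta,\eta')_{ab}$
is the image of $k_i$ under a homomorphism. By \eqref{eq:six} we have
\[ C_0(1,E_-\xi)=E_-\xi=C_1(1,E_-\xi),\qquad
C_1(E_+\xi,1)=E_+\xi=C_2(E_+\xi,1). \]
The $(a,b)$-components of these edges are not basic, so
Lemma~\ref{lem:free}(a) gives $\tau_0=\tau_1=\tau_2$.

On the other hand, $C_0(E_-\xi,E_-\xi)$ is the identity on the target of $E_-\xi$.
The homomorphism $\pi_{\Delta^0}$ sends its $(a,b)$-component to the identity on the
target of $E_-x$. So $k_0$ has $1_x$ or $1_{t_-x}$ as a homomorphic image, by
\eqref{eq:ends}, and Lemma~\ref{lem:free}(a) forces $\tau_0=0$. In the same way
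$C_2(E_+\xi,E_+\xi)=1$ forces $\tau_2=2$. This is a contradiction.
\end{proof}

\section{Outlook}

We close with some questions that our results leave open.

In Section~\ref{sec:malcev} the Malcev operation was given as part of the data. We
have not considered Malcev categories in which no such operation is available.

The base $Y$ in Theorems~\ref{thm:lem} and \ref{thm:universe} was not required to be
fibrant. These theorems therefore do not rule out a homotopy theory on the effective
Kan complexes alone, in the spirit of \cite{Ye24}, or a universe that only classifies
fibrations over such complexes. They also make no claim about uniform Kan
fibrations.

Finally, Theorem~\ref{thm:lem} gives the exact logical strength of the existence of
the model structure. For pushforwards we have only shown that no constructive proof
exists, and we do not know which principles are equivalent to the two closure
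statements.

\end{document}
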